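\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Equ}{Equ}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ans}{\mathfrak{An}_S}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Analytic moduli of sheaves and complexes]{Analytic moduli spaces of simple (co)framed sheaves and complexes for arbitrary morphisms}
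\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to S$ be a holomorphic map and $\cF$ a coherent sheaf on $X$. Flenner and L\"ubke constructed a relative moduli space of simple pairs $\cF\to\cE$ when $f$ is proper, flat and cohomologically flat in dimension $0$. We show that for properly supported $\cE$ no hypothesis on $f$ is needed, and that $\cE$ and $\cF$ may be complexes. The main step is the construction of convergent versal deformations for bounded coherent complexes with compact support on an arbitrary complex space. It also gives the analytic counterpart of Lieblich's theorem on the stack of complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to S$ be any holomorphic map of Hausdorff complex spaces and $\cF$ a coherent sheaf on $X$. We write $\Ans$ for the category of possibly non-separated complex spaces over $S$, and ``representable'' always refers to this category. A {\it family of $\cF$-coframed sheaves} over $T\in\Ans$ consists of

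(a) a $T$-flat coherent sheaf $\cE$ on $X_T=X\times_ST$ with support proper over $T$,

(b) a morphism $\varphi:\cF_T\to\cE$.

\noindent
Reversing the arrow gives the {\it $\cF$-framed} sheaves. Isomorphisms are required to commute with $\varphi$, and a family is {\it simple} if its fibres have trivial automorphism groups. Our first result is

\begin{thm}\label{A}
The functor of isomorphism classes of simple families of $\cF$-coframed sheaves is representable. If $\cF$ is $S$-flat, the same holds for $\cF$-framed sheaves.
\end{thm}

Flenner and L\"ubke \cite[1.1]{FL} proved this for $f$ proper, flat and cohomologically flat in dimension $0$. The flatness of $\cF$ in the framed case, which they assume as well, cannot be omitted (Proposition \ref{sharp}).

We obtain Theorem \ref{A} from a result on complexes. Equip $X_T$ with the sheaf of differential graded (dg) algebras
$$
\cA_T:=\cO_{X\times T}\otimes^L_{\cO_{S\times T}}\cO_T ,
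$$
where $T\subset S\times T$ is the graph. We use the bar construction over $\C$, so that $\cA_T$ is functorial in $T$. One has $\mathcal H^0(\cA_T)=\cO_{X_T}$. If $f$ is flat, or if $T=S$, then $\cA_T\to\cO_{X_T}$ is a quasi-isomorphism, and $D(\cA_T)$ is the usual derived category of $X_T$. For $\cE\in D(\cA_T)$ we denote by $\cE_Z$ the derived pullback along $Z\to T$, and by $\cE(t)$ the derived fibre at $t\in T$. All $\Ext$ groups are taken over these algebras.

We call $\cE$ {\it pseudocoherent} if its cohomology is coherent and locally bounded above, and {\it $T$-perfect} if moreover it has locally finite Tor-dimension over $\cO_T$. A {\it family of complexes} is a $T$-perfect $\cE$ with support proper over $T$. Thus if $S$ and $T$ are reduced points, a family is just an object of $D^b_{\rm coh}(X)$ with compact support.

Given $\cF\in D(\cO_X)$, coframed and framed families of complexes are defined as above, with morphisms in $D(\cA_T)$. We say that
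\begin{itemize}
\item a coframed family, with triangle $\cF_T\to\cE\to\cC$, is {\it simple} if $\Ext^n(\cC(t),\cE(t))=0$ for $n\le0$ and all $t$;
\item a framed family, with triangle $\cC\to\cE\to\cF_T$, is {\it simple} if $\Ext^n(\cE(t),\cC(t))=0$ for $n\le0$ and all $t$;
\item an unframed family is {\it simple} if $\Ext^n(\cE(t),\cE(t))$ is $0$ for $n<0$ and $\C$ for $n=0$, for all $t$.
\end{itemize}
The main result of this paper is

\begin{thm}\label{B}
For every $f$ the following functors are representable.

(a) Isomorphism classes of simple $\cF$-coframed families of complexes, where $\cF$ is pseudocoherent.

(b) Isomorphism classes of simple $\cF$-framed families of complexes, where $\cF$ is $S$-perfect.

(c) The sheaf associated to the functor of isomorphism classes of simple unframed families of complexes.
\end{thm}

The proof rests on a local theorem in which nothing is assumed about automorphisms or negative $\Ext$ groups. A family $\cE$ over $B$ is {\it versal} at $b\in B$ if the following holds. Let $Z\subset Z'$ be a closed embedding of germs over $S$, let $u:Z\to(B,b)$ be an $S$-morphism, $\cE'$ a family over $Z'$ and $\theta:u^*\cE\to\cE'_Z$ an isomorphism. Then $(u,\theta)$ extends to $Z'$.

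\begin{thm}\label{C}
Let $\cE_0$ be a family of complexes over a reduced point $s_0\in S$. There are a subspace $B$ of a neighbourhood of $b_0=(s_0,0)$ in $S\times\Ext^1(\cE_0,\cE_0)$, containing $b_0$ and defined by $\dim\Ext^2(\cE_0,\cE_0)$ equations, and a family $\cE$ over $B$ with $\cE(b_0)\cong\cE_0$ which is versal at every point of $B$.
\end{thm}

In particular the complexes without negative self-extensions form an analytic Artin stack (Corollary \ref{stack}).

For sheaves, versal deformations are due to Siu and Trautmann \cite{ST} (see also \cite{BK}), and moduli spaces of simple objects were constructed in \cite{KO}, \cite{FS}, \cite{FL}. For complexes, the algebraic models are the theorems of Inaba \cite{In} and Lieblich \cite{Li} on flat projective, resp.\ flat proper, morphisms. In the analytic category, Behrend and Getzler \cite{BG} treat complexes of vector bundles on compact manifolds, and Wei \cite{We} develops Kuranishi theory for objects of $D^b_{\rm coh}$ of a compact manifold. Both use Dolbeault complexes on a fixed smooth $X$. Analytification of algebraic stacks of complexes is studied in \cite{HP}. The representability theorem of \cite{PY} assumes that the classical truncation is already an analytic stack. To our knowledge, Theorems \ref{B} and \ref{C} are new already when $S$ is a point and $X$ is a general singular compact space.

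We use the simplicial systems of Forster and Knorr \cite{FK} and the resolvents of Palamodov \cite{Pa}; see also \cite[Sect.\ 2]{BF}. The main difficulty is convergence, because solving a \v Cech equation with bounds usually forces one to shrink the covering. In Sect.\ 2 we show that suitable Hilbert algebras on a {\it fixed} system of polydiscs compute the $\Ext$ groups. The tool is the Koszul sheaf model of a Banach module, known from the spectral theory of Taylor and Putinar \cite{EP}. In Sect.\ 3 we apply Kuranishi's method (cf.\ \cite{GM}, \cite{BG}) to a finite part of a free resolution and prove Theorem \ref{C}. Sect.\ 4 treats simple objects; the passage from unframed objects to pairs follows the idea of \cite[4.2]{FL}. The proofs are completed in Sect.\ 5.

\section{Preparations}

All Stein spaces below are finite dimensional. For a Hilbert space $\HH$, let $\cO(\HH)=\cO\hat\otimes\HH$ be the sheaf of $\HH$-valued holomorphic functions, and $\cO(Z,\HH)$ its sections over $Z$. We use the vector-valued form of Cartan's theorems \cite{Bu}: the functor $\cG\mapsto\cG\otimes_\cO\cO(\HH)$ on coherent sheaves is exact, commutes with direct images under closed embeddings, and its values have no higher cohomology on Stein spaces.

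A complex $\cP$ of vector bundles is {\it pointwise exact} in degree $j$ at a point $x$ if the complex of vector spaces $\cP(x)$ is exact in degree $j$. This is an open condition. Where it holds, $\cP$ is locally split exact in degree $j$ and $\coker(\cP^j\to\cP^{j+1})$ is locally free.

Fix $s_0\in S$ and a compact subset $\Sigma$ of $f^{-1}(s_0)$. Choose finitely many open sets $U_i\subset X$, $i\in I$, and closed embeddings $z_i:U_i\to\Delta_i(7)$ into polydiscs of radius $7$, such that the sets $\{|z_i|<1\}$ cover $\Sigma$. For $\emptyset\ne\alpha\subset I$ put $U_\alpha=\bigcap_{i\in\alpha}U_i$ and $\Delta_\alpha(r)=\prod_{i\in\alpha}\Delta_i(r)$. Then $(z_\alpha,f)$ embeds $U_\alpha$ as a closed subspace of $\Delta_\alpha(7)\times S$. For $T\in\Ans$ let $Y_\alpha(r)\subset X_T$ be the open set $\{|z_\alpha|<r\}$, which is a closed subspace of $\Delta_\alpha(r)\times T$. Put $Y(r)=\bigcup_iY_i(r)$.

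After shrinking $S$ there is a {\it resolvent}, that is, a compatible system of dg algebra resolutions $\cR_\alpha\to\cO_{U_\alpha}$ on $\Delta_\alpha(6)\times S$ of the following form. There are variables of negative degree, finitely many in each degree, each attached to a subset of $I$. The algebra $\cR_\alpha$ is the free graded commutative $\cO$-algebra on the variables attached to subsets of $\alpha$. One constructs it by adjoining variables which kill cohomology, one degree at a time, using Theorems A and B. Each step requires an arbitrarily small shrinking, so all steps can be performed on neighbourhoods of one compact set. Let $\cR_{\alpha,T}$ be the termwise pullback to $\Delta_\alpha(6)\times T$.

A {\it system of radius $r$} over $T$ is a collection $\cN$ of dg $\cR_{\alpha,T}$-modules $\cN_\alpha$ on $\Delta_\alpha(r)\times T$, with transitive module maps $\cN_\alpha\to\cN_\beta$ over the projections, for $\alpha\subset\beta$. The cohomology sheaves of $\cN_\alpha$ are modules over $\mathcal H^0(\cR_{\alpha,T})=\cO_{Y_\alpha(r)}$. We call $\cN$ {\it cartesian} if each $\cN_\alpha\to\cN_\beta$ is a quasi-isomorphism along $Y_\beta(r)$.

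\begin{lem}\label{descent}
There is a functor $\eps^*$ from $D(\cA_T|_{Y(r)})$ to the derived category of systems of radius $r$, with a right adjoint $\eps_*$, such that the following hold.

(a) Let $O\subset Y_i(r)$ be open. If $\cN_\alpha\to\cN_{\alpha\cup\{i\}}$ is a quasi-isomorphism along $O\cap Y_\alpha(r)$ for all $\alpha$, then $\eps_*\cN\to\cN_i$ is an isomorphism on $O$.

(b) $\eps^*$ preserves cohomology sheaves and is an equivalence onto the cartesian systems.

(c) $\eps^*$ commutes with derived base change. For bounded above systems whose terms are vector bundles, this is termwise pullback.
\end{lem}

\begin{proof}
The pullback $\cR'_\alpha$ of $\cR_\alpha$ to $\Delta_\alpha(r)\times S\times T$ is a resolution of $\cO_{U_\alpha\times T}$ by $\cO_{S\times T}$-flat modules. So on $Y_\alpha(r)$ we have quasi-isomorphisms of dg algebras
$$
\cR_{\alpha,T}\longleftarrow\cR'_\alpha\otimes^L_{\cO_{S\times T}}\cO_T\longrightarrow\cA_T ,
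$$
natural in $\alpha$ and $T$. Every $\cN_\alpha$ is acyclic off $Y_\alpha(r)$. Hence the derived category of systems is equivalent to that of diagrams of $\cA_T|_{Y_\alpha(r)}$-modules.

In these terms $\eps^*$ is restriction. Its right adjoint is the derived limit of the $Rj_{\alpha*}\cN_\alpha$, where $j_\alpha:Y_\alpha(r)\to Y(r)$ is the inclusion. This limit is the total alternating \v Cech complex. The kernel of its projection to $Rj_{i*}\cN_i$ is filtered by shifted cones of the maps $Rj_{\alpha*}\cN_\alpha\to Rj_{\beta*}\cN_\beta$, where $i\notin\alpha$ and $\beta=\alpha\cup\{i\}$. This gives (a). By (a) the unit is an isomorphism, and so is the counit on cartesian systems, whence (b). Finally, (c) follows from the naturality in $T$ and from
$\cR_{\alpha,Z}=\cR_{\alpha,T}\otimes^L_{\cO_{\Delta_\alpha\times T}}\cO_{\Delta_\alpha\times Z}$.
\end{proof}

A system $\cP$ is {\it free} if $\cP_\beta=\bigoplus_{\alpha(e)\subset\beta}\cR_{\beta,T}\,e$ as a graded module, with the evident transition maps. Here each generator $e$ has a degree $|e|$ and an index $\emptyset\neq\alpha(e)\subset I$; the degrees are bounded above, and each occurs finitely often. The generators of degree $\ge-N$ span a subsystem $\cP^{(N)}$, which agrees with $\cP$ in degrees $\ge-N$. We have
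\begin{equation}\label{hom}
\Hom^n(\cP,\cN)=\prod_e\Gamma\big(\Delta_{\alpha(e)}(r)\times T,\ \cN_{\alpha(e)}^{|e|+n}\big).
\end{equation}
This complex is the limit of the surjective tower $\Hom(\cP^{(N)},\cN)$, whose successive kernels are finite sums of shifts of the $\Gamma(\cN_\alpha)$. It therefore computes $R\Hom(\cP,\cN)$ as soon as $\Gamma(\cN_\alpha)=R\Gamma(\cN_\alpha)$ for all $\alpha$. A {\it free resolution} of $\cE\in D(\cA_T)$ is a free system together with an isomorphism to $\eps^*\cE$ in the derived category.

\begin{lem}\label{free}
Locally on $T$, a pseudocoherent $\cE$ has a free resolution $\cP$ of radius $5$. If $\cE$ is $T$-perfect, then locally on $T$ there is an integer $a$ such that all $\cP_\alpha$ are pointwise exact in degrees $<-a$.
\end{lem}

\begin{proof}
Represent $\eps^*\cE$ by a K-injective system $\cN$. After a first shrinking, $T$ is Stein and the cohomology is bounded above. Suppose that $\cP'\to\cN$ is given, with $\cP'$ free on finitely many generators, and that its cone $\cM$ is exact in degrees $>k$. After a small shrinking, each $\mathcal H^k(\cM_\alpha)$ is generated by finitely many sections. By Theorem B they come from global cocycles. Adjoining corresponding generators of degree $k$ and index $\alpha$ makes the cone exact in degrees $\ge k$. We continue in this way, shrinking as for the resolvent.

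If $\cE$ has Tor-amplitude $\ge-a_0$, then $\cP_\alpha|_{\Delta_\alpha\times\{t\}}$ is exact in degrees $<-a_0$. By the syzygy theorem it is pointwise exact in degrees $<-a_0-\dim\Delta_\alpha$.
\end{proof}

Conversely, if $\cP$ is pointwise exact in degrees $<-a$, then $\tau_{\ge-a}\cP$ consists of bounded complexes of vector bundles. So $\cE$ is $T$-perfect on $Y(5)$, and its support there is the locus where the $\cP_i$ are not pointwise exact. Hence pseudocoherent complexes, $T$-perfect complexes and families are stable under base change, and the support of a family commutes with base change. Applying this to cones, we see that a morphism of families which is an isomorphism on the fibre at $t$ is an isomorphism over a neighbourhood of $t$.

We now introduce the Hilbert algebras. For $1\le r<5$ let $\HH_\alpha=\HH_\alpha(r)$ be the space of power series $\sum a_kw^k$, in a second copy $w$ of the coordinates of $\Delta_\alpha$, with
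$$
\sum_k|a_k|^2\,\omega(k)^2\,r^{2|k|}<\infty,\qquad\omega(k)=\prod_j(1+k_j).
$$
The sums $\sum_{l+m=k}\omega(k)^2\omega(l)^{-2}\omega(m)^{-2}$ are bounded, so multiplication is continuous by Cauchy--Schwarz. Moreover $\HH_\alpha$ is the Hilbert tensor product of the corresponding spaces in one variable, and
$\cO(\Delta_\alpha(\rho))\subset\HH_\alpha(r)\subset\cO(\Delta_\alpha(r))$ for $\rho>r$.

Let $\cP,\cQ$ be free systems of radius $5$ over $T$. Write $\cQ^k_\alpha=\cO\otimes Q^k_\alpha$, where $Q_\alpha^k$ is the finite dimensional space spanned by the monomials, and put
$$
L^n_r(\cP,\cQ)=\prod_e\HH_{\alpha(e)}(r)\otimes Q^{|e|+n}_{\alpha(e)}.
$$
For $Z\to T$, the formula for the differential of \eqref{hom} makes $\cO(Z,L_r(\cP,\cQ))$ a complex. If $\cP$ has finitely many generators, the $L^n_r$ are Hilbert spaces and the differential is an operator-valued holomorphic function on $T$.

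\begin{pro}\label{hilbert}
Let $T$ be Stein and let $\cP,\cQ$ be free resolutions of radius $5$ of $\cE,\cG$. Assume that one of $\cE,\cG$ is acyclic outside a closed subset of $X_T$ contained in $Y(1)$. Then restriction induces isomorphisms
$$
\Ext^n(\cE,\cG)=H^n\Hom(\cP,\cQ)\longrightarrow H^n\cO(T,L_r(\cP,\cQ))\qquad(1\le r<5).
$$
\end{pro}

\begin{proof}
The equality follows from Lemma \ref{descent} and the assumption on supports. On $\Delta_\alpha(5)\times T$ let $\cK_\alpha$ be the Koszul complex, in degrees $\le0$, of the operators $z_j-w_j$ on $\cO(\HH_\alpha)$. The complexes $\tilde\cQ_\alpha=\cQ_\alpha\otimes_\cO\cK_\alpha$ form a system, and $1\in\HH_\alpha$ defines a morphism $\cQ\to\tilde\cQ$. We need two facts about a single pair of variables $z,w$.

(i) On $\HH_\alpha$-valued functions on $\{|z|<5\}$, possibly with parameters, $z-w$ is injective, and its image is the kernel of the evaluation $\sum g_kz^k\mapsto\sum w^kg_k$. Indeed, multiplication by $w^k$ has norm at most $(1+k)r^k$. So $z-w$ is invertible for $|z|>r$, which gives injectivity. Also the series $\sum_k\sum_{j<k}z^jw^{k-1-j}g_k$ converges, and its product with $z-w$ is $\sum g_kz^k-\sum w^kg_k$.

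(ii) Let $\HH$ be the space in one variable. For $|z|<r$ the map $\C\oplus\HH\to\HH$, $(c,g)\mapsto c+(w-z)g$, is invertible. Its inverse is $g\mapsto(g(z),\sum_m z^m\Lambda^{m+1}g)$, where $\Lambda$ is the backward shift, of norm $\le1/r$. The inverse is holomorphic in $z$, and all this persists after tensoring with a Hilbert space.

Applying (i) to each variable, we see that evaluation $\Gamma(\cK_\alpha)\to\cO(T,\HH_\alpha)$ is a quasi-isomorphism. It is linear over $\cO(\Delta_\alpha(5)\times T)$ and compatible with the transition maps. By the tower following \eqref{hom}, the second arrow in
$$
\Hom(\cP,\cQ)\longrightarrow\Hom(\cP,\tilde\cQ)\longrightarrow\cO(T,L_r(\cP,\cQ))
$$
is a quasi-isomorphism. The composite is restriction. The terms of $\tilde\cQ_\alpha$ have no higher cohomology, so the middle complex computes $R\Hom(\eps^*\cE,\tilde\cQ)=R\Hom(\cE,\eps_*\tilde\cQ)$. Let $\cM$ be the cone of $\cG\to\eps_*\tilde\cQ$ on $Y(5)$. It remains to prove that $R\Hom(\cE,\cM)=0$.

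We claim that $\cM$ is acyclic on each $Y_i(1)$. Let $i\notin\alpha$ and $\beta=\alpha\cup\{i\}$. The transition map factors as
$$
\cQ_\alpha\otimes\cK_\alpha\longrightarrow\cQ_\beta\otimes\cK'_\alpha\longrightarrow\cQ_\beta\otimes\cK_\beta ,
$$
where $\cK'_\alpha$ is defined like $\cK_\alpha$, but on $\Delta_\beta(5)\times T$. The first map is a quasi-isomorphism along $Y_\beta(5)$. To see this, filter by the Koszul degree, and use that $\cQ$ is cartesian and that $-\otimes\cO(\HH_\alpha)$ is exact and commutes with closed embeddings. The second map is a quasi-isomorphism where $|z_i|<r$, because there $\cK'_\alpha\to\cK_\beta$ is an $\cO$-linear homotopy equivalence by (ii). For the same reason $\cQ_i\to\tilde\cQ_i$ is a quasi-isomorphism there. Lemma \ref{descent}(a) now proves the claim.

Moreover $\cM$ is acyclic on every open set on which $\cG$ is acyclic. So near each point of $Y(5)$ one of $\cE,\cM$ is acyclic, and $R\mathcal Hom(\cE,\cM)=0$.
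\end{proof}

Suppose in addition that $\cQ$ is pointwise exact in degrees $<-a$. Since $\Delta_\alpha(5)\times T$ is Stein, $\cQ_\alpha$ is split exact in these degrees. So the graded piece of $\cO(T,L_r(\cP,\cQ))$ belonging to $e$ is exact in degrees $<-a-|e|$. This and Proposition \ref{hilbert} hold after any Stein base change $Z\to T$. We get
\begin{equation}\label{trunc}
\Ext^n(\cE_Z,\cG_Z)\cong H^n\cO\big(Z,L_r(\cP^{(N)},\cQ)\big)\qquad(n<N-a),
\end{equation}
naturally in $Z$, and these groups vanish below a bound independent of $Z$.

If $Z$ is a reduced point, the groups are finite dimensional. Indeed, by the same truncation argument the local $\Ext$ sheaf of any given degree is computed on the $i$-th chart by $\mathcal Hom_{\cR_{i,Z}}(\cP^{(N)}_{i,Z},\cQ_{i,Z})$ for large $N$. So these sheaves are coherent, compactly supported, and zero in low degrees. The Cartan--Serre theorem and the local-to-global spectral sequence give the assertion.

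Recall that in a complex $L$ of Hilbert spaces, $dL^{n-1}$ is closed if $H^n(L)$ is finite dimensional. We then have an orthogonal decomposition
\begin{equation}\label{hodge}
L^n=dL^{n-1}\oplus W^n\oplus C^n,\qquad C^n=(\ker d)^\perp,\quad W^n\cong H^n(L).
\end{equation}
The following consequence is a variant, for the algebras $\cA_T$, of the base change theorem for relative $\Ext$ (cf.\ \cite{Fl}).

\begin{cor}\label{finite}
Let $\cE$ be pseudocoherent and $\cG$ be $T$-perfect, and let one of them be a family. Every $t\in T$ has a Stein neighbourhood $T'$ carrying a bounded complex $K=K(\cE,\cG)$ of finite free modules, whose differential vanishes at $t$, such that
$$
\Ext^n(\cE_Z,\cG_Z)\cong H^n\Gamma(Z,K_Z)\qquad(n\le1)
$$
naturally for Stein spaces $Z\to T'$.
\end{cor}

\begin{proof}
Take for $\Sigma$ the support of the fibre of the family at $t$. After shrinking $T$, \eqref{trunc} applies. Fix $N>a+3$, and $m<0$ such that the groups \eqref{trunc} vanish for $n\le m$ and all $Z$. Decompose $L=L_1(\cP^{(N)},\cQ)$ as in \eqref{hodge} for $n\le3$, using the differential at $t$. For $m-1\le n\le2$ the component $C^n\to dL^n$ of the differential stays invertible near $t$. By Gaussian elimination we split off the corresponding contractible two-term complexes over $\cO_T$, one after the other. What remains has the terms $\cO_T\otimes W^n$ for $m\le n\le2$, and $W^m=0$. Let $K$ be its part in these degrees.
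\end{proof}

We write $V(\cE,\cG)\to T'$ for the linear fibre space $\{k\in K^0:dk=0\}$. It is Stein and carries a tautological morphism from the pullback of $\cE$ to that of $\cG$. Since sections of $K^{-1}$ extend from closed subspaces, it has the following property.

\smallskip
$(*)$ {\it Let $Z\subset Z'$ be a closed embedding of germs over $T'$. If a morphism $\cE_{Z'}\to\cG_{Z'}$ restricts to the one induced by $k:Z\to V(\cE,\cG)$, then it is induced by an extension of $k$ to $Z'$.}

\section{Versal deformations of complexes}

Let $\cE_0$ be as in Theorem \ref{C}, and take for $\Sigma$ its support. Choose a free resolution $\cP$ of radius $5$, pointwise exact in degrees $<-a$, and fix $N>a+3$. We will deform the differential of $\cP^{(N)}$ and then truncate.

For $r=1,4$ put $L_r=L_r(\cP^{(N)},\cP^{(N)})$. These are dg algebras whose terms are Hilbert spaces and whose multiplication is continuous. In degrees $\ge0$ they coincide with $L_r(\cP^{(N)},\cP)$. By \eqref{trunc}, restriction gives isomorphisms
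\begin{equation}\label{same}
\Ext^n(\cE_0,\cE_0)\cong H^n(L_4)\cong H^n(L_1)\qquad(n=1,2,3).
\end{equation}

The graded algebras underlying $\cR_{\alpha,s}$ do not depend on $s\in S$. Let $\partial=\partial_s$ be the derivation of the graded system $\cP^{(N)}$ which extends the differential of $\cR_{\alpha,s}$ and kills the generators. The derivations of degree $1$ extending this differential are the $\partial_s+y$ with $y$ a linear endomorphism of degree $1$. The given differential is $\partial_{s_0}+y_0$, say. For $y\in L^1_r$ put
$$
\kappa(s,y)=(\partial_s+y)^2=[\partial_s,y]+y^2\in L^2_r,\qquad d_{s,y}=[\partial_s+y,\,\cdot\,],\qquad d=d_{s_0,y_0}.
$$
These depend holomorphically on $(s,y)$, and
\begin{equation}\label{bianchi}
\kappa(s,y+\eta)=\kappa(s,y)+d_{s,y}\eta+\eta^2,\qquad d_{s,y}\,\kappa(s,y)=0.
\end{equation}
Let $W^n,C^n$ refer to the decomposition \eqref{hodge} of $L_4$. A {\it small extension} is an embedding $Z\subset Z'$ of Artinian germs over $S$ whose ideal $J$ has length one.

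\begin{lem}\label{kuranishi}
On a neighbourhood $\Omega$ of $b_0=(s_0,0)$ in $S\times W^1$ there are holomorphic maps $y:\Omega\to L^1_4$ and $h:\Omega\to W^2$, with $y(b_0)=y_0$ and $h(b_0)=0$, such that $B=h^{-1}(0)$ has the following properties.

(a) $(\partial+y)^2=0$ on $B$.

(b) Let $Z\subset Z'$ be a small extension and $u:Z\to B$ an $S$-morphism. Let $y'\in\cO_{Z'}\otimes L^1_1$ extend $y\circ u$ and satisfy $(\partial+y')^2=0$. Then there are an $S$-morphism $u':Z'\to B$ extending $u$ and $\xi\in J\otimes L^0_1$ with
$$
(1+\xi)(\partial+y')(1-\xi)=\partial+y\circ u'.
$$
\end{lem}

\begin{proof}
The map $d:C^1\to dL^1_4$ is invertible. Apply the implicit function theorem, after extending the finitely many relevant coefficients of $\partial_s$ to a manifold containing $S$. We obtain
$$
y(s,v)=y_0+v+c(s,v),\qquad v\in W^1,\quad c(s,v)\in C^1,
$$
such that $\kappa=\kappa(s,y(s,v))$ has no component in $dL^1_4$. Both $c$ and its derivative in $v$ vanish at $b_0$. Let $h$ be the $W^2$-component of $\kappa$. For $b=(s,v)$ write $d_b=d_{s,y(b)}$.

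As $dL^2_4$ is closed, there is a bounded operator $\sigma:L^3_4\to C^2$ such that $\sigma d$ is the projection onto $C^2$. By \eqref{bianchi},
$\kappa=h+\sigma d\kappa=h-\sigma(d_b-d)\kappa$. Hence near $b_0$
\begin{equation}\label{factor}
\kappa=G_b\,h,\qquad G_b=(1+\sigma(d_b-d))^{-1}.
\end{equation}
This proves (a).

For (b) we pass to $L_1$. Let $C$ be the orthogonal complement of $\ker d$ in $L^1_1$, and let $\dot y_b$ be the derivative of $y$ in $v$ at $b$. Consider the operators
\begin{align*}
\Phi_b&:L^0_1\oplus W^1\oplus C\to L^1_1,&(\xi,p,q)&\mapsto d_b\xi+\dot y_bp+q,\\
\Psi_b&:C\oplus W^2\to L^2_1,&(q,o)&\mapsto d_bq+G_bo.
\end{align*}
By \eqref{same}, $\Phi_{b_0}$ is surjective and $\Psi_{b_0}$ is injective with closed range. Both conditions are open, so we may assume them for all $b\in\Omega$.

Let $b$ be the image point of $u$. Extend $u$ to any $S$-morphism $u':Z'\to\Omega$. The difference $y'-y\circ u'$ lies in $J\otimes L^1_1$, so it equals $\Phi_b(\xi,p,q)$ for some $\xi,p,q$ with coefficients in $J$. Adding $p$ to $u'$, we may assume $p=0$. Then
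$$
(1+\xi)(\partial+y')(1-\xi)=\partial+y'-d_b\xi=\partial+y\circ u'+q .
$$
This operator has square zero. By \eqref{bianchi} and \eqref{factor} this means $\Psi_b(q,h\circ u')=0$; note that $h\circ u'\in J\otimes W^2$. So $q=0$ and $h\circ u'=0$.
\end{proof}

The differential $\partial+y$ defines a free system $\cP_B$ of radius $4$ over $B$, whose fibre at $b_0$ is $\cP^{(N)}$.

\begin{lem}\label{family}
After shrinking $B$ around $b_0$, the following hold on radius $2$. The system $\cP_B$ is pointwise exact in the degrees $j$ with $-N<j<-a$, and $\tau_{\ge-a}\cP_B\cong\eps^*\cE$ for a family $\cE$ with support in $Y(1)$ and $\cE(b_0)\cong\cE_0$.
\end{lem}

\begin{proof}
The pointwise exactness holds over $b_0$, since $\cP^{(N)}$ and $\cP$ agree in degrees $\ge-N$. So it holds near this fibre. There the system $\bar\cP=\tau_{\ge-a}\cP_B$, which has $\coker(\cP_B^{-a-1}\to\cP_B^{-a})$ in degree $-a$, consists of bounded complexes of vector bundles. Its formation commutes with base change. Its fibre at $b_0$ is $\tau_{\ge-a}\cP\cong\eps^*\cE_0$.

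Consider the cone of $\bar\cP_\alpha\to\bar\cP_\beta$ at a point $x\in Y_\beta(4)$ over $b_0$. It is a bounded complex of flat $\cO_{B,b_0}$-modules, acyclic modulo the maximal ideal. Its cohomology modules are stalks of coherent $\cO_{X_B}$-modules. By Nakayama's lemma, applied to the top cohomology, it is acyclic at $x$, and hence near $x$. By compactness we can shrink $B$ so that on radius $3$ the pointwise exactness holds and $\bar\cP$ is cartesian. Lemma \ref{descent} gives a $B$-perfect complex on $Y(3)$.

The set $\overline{Y(2)}\setminus Y(1)$ is proper over $B$, and over $b_0$ it misses the support of this complex. After shrinking $B$ it misses the support altogether. We restrict the complex to $Y(2)$ and extend it by zero to get $\cE$.
\end{proof}

\begin{lem}\label{lift}
The family $\cE$ has the extension property in the definition of versality for every small extension $Z\subset Z'$, at every $b\in B$.
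\end{lem}

\begin{proof}
Let $u,\cE',\theta$ be given. We work on radius $2$. Choose a free resolution $\cQ'$ of $\cE'$ and put $\cQ=\cQ'_Z$. Then $\cQ$ and $\cQ'$ are exact in degrees $<-a$, because they are flat over Artinian bases and their fibre is exact in these degrees. As $u^*\cP_B$ is free, the composite
$$
u^*\cP_B\longrightarrow\tau_{\ge-a}u^*\cP_B\overset{\theta}{\longrightarrow}\cQ
$$
is represented by a morphism of systems $\psi$. Let $\cM$ be the cone of $\psi$ over the reduced point. By Lemma \ref{family} it is exact in degrees $\ge-N$. By Theorem B, so are the complexes $\Gamma(\cM_\alpha)$.

Let $\cP'$ be the free graded system over $Z'$ on the generators of $\cP_B$. Lift the differential of $u^*\cP_B$ and the map $\psi$ arbitrarily on each generator. This gives a derivation $\delta$ of $\cP'[1]\oplus\cQ'$ which extends the differential of $\cQ'$ and lifts that of the cone of $\psi$. Its square is linear, with values in $J\otimes\cM$.

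We correct $\delta$ by descending induction on the degree. Let $|e|=k\ge-N$, and suppose that $\delta^2$ vanishes on the generators of degree $>k$. Since $\delta e$ involves only these generators and $\cQ'$, we have $\delta(\delta^2e)=\delta^2(\delta e)=0$. So $\delta^2e$ is a cocycle in $J\otimes\Gamma(\cM^{k+1}_{\alpha(e)})$, and it is the coboundary of some $m\in J\otimes\Gamma(\cM^k_{\alpha(e)})$. Replace $\delta e$ by $\delta e-m$. Then $\delta^2e=0$, and the other generators of degree $\ge k$ are not affected.

After finitely many steps we have a differential $\partial+y'$ on $\cP'$ extending $\partial+y\circ u$, and a morphism $\psi':\cP'\to\cQ'$ extending $\psi$. The system $\tau_{\ge-a}\cP'$ again consists of vector bundles. In the derived category, $\psi'$ factors uniquely through a morphism $\theta':\tau_{\ge-a}\cP'\to\cQ'$. By the same uniqueness over $Z$ we have $\theta'_Z=\theta$. In particular $\theta'$ is an isomorphism.

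The coefficients of $y'$ are holomorphic on radius $2$, so $y'\in\cO_{Z'}\otimes L^1_1$. Lemma \ref{kuranishi}(b) gives an extension $u'$ of $u$ and, on radius $1$, an isomorphism $u'^*\cP_B\cong\cP'$ which is the identity over $Z$. Truncating it and composing with $\theta'$, we get an isomorphism $u'^*\cE\cong\cE'$ on $Y(1)$ extending $\theta$. Both complexes have compact support in $Y(1)$, so it extends uniquely to $X_{Z'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
It remains to pass from small extensions to arbitrary embeddings of germs $Z\subset Z'$. Given $u,\cE',\theta$, pull $\cE$ and $\cE'$ back to $Z'\times_SB$. Let $V^\circ\subset V(\cE,\cE')$ be the open set over which the tautological morphism is an isomorphism. By Lemma \ref{lift} and $(*)$, the map $V^\circ\to Z'$ has the lifting property for all small extensions. So it is smooth. The map $u$ and a cocycle representing $\theta$ define a section of $V^\circ\to Z'$ over $Z$. By smoothness the section extends to $Z'$, and this extends $(u,\theta)$.
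\end{proof}

\section{Simple (co)framed complexes}

In this section $P$ is one of the three functors of Theorem \ref{B}.

\begin{lem}\label{open}
In a coframed, framed or unframed family over $T$, the points with simple fibre form an open subset of $T$. The functor $P$ is a sheaf.
\end{lem}

\begin{proof}
Suppose the fibre at $t$ is simple. In the coframed case $K(\cC,\cE)$ is zero in degrees $\le0$, since its differential vanishes at $t$. In the framed case the same holds for $K(\cE,\cC)$. In the unframed case $K=K(\cE,\cE)$ is zero in negative degrees and $K^0=\cO_T$. The identity is a cocycle which does not vanish at $t$, so $K^0\to K^1$ is zero near $t$. Openness follows in all three cases.

The functor (c) is a sheaf by definition. For (a) and (b) we use that the derived $\infty$-categories of modules over a sheaf of dg algebras satisfy descent for open coverings \cite[Sect.\ 2.1]{Lu}. Thus the $\infty$-groupoids of simple pairs over the open subsets of $T$ form a sheaf of spaces, and $P$ is its presheaf of connected components. In case (a), the space of endomorphisms of a pair is the homotopy fibre of ${\rm Map}(\cE,\cE)\to{\rm Map}(\cF_T,\cE)$ over $\varphi$. Its homotopy groups are the $\Ext^n(\cC,\cE)$ with $n\le0$. They vanish, because by the first part $Rf_{T*}R\mathcal Hom(\cC,\cE)$ has no cohomology sheaves in degrees $\le0$. Case (b) is dual. So the sheaf of spaces is discrete and coincides with $P$.
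\end{proof}

For $p,p'\in P(T)$ let $\Equ(p,p')$ be the subfunctor of $T$ consisting of the maps $Z\to T$ with $p_Z=p'_Z$.

\begin{pro}\label{equ}
$\Equ(p,p')$ is a locally closed subspace of $T$.
\end{pro}

\begin{proof}
It is enough to show that it is a closed subspace near every $t$ with $p(t)=p'(t)$. Since $P$ is a sheaf, it suffices to test this on Stein spaces $Z$.

(a) Let $p=(\cE,\varphi)$ and $p'=(\cE',\varphi')$. Let $o$ be the image of $\varphi'$ in the exact sequence
$$
\Hom(\cC,\cE')\to\Hom(\cE,\cE')\to\Hom(\cF_T,\cE')\to\Ext^1(\cC,\cE').
$$
As $p(t)=p'(t)$ is simple, $K=K(\cC,\cE')$ is zero in degrees $\le0$. So $o$ is a section of the free module $K^1$. Let $T_0$ be its zero space. By the sequence over $Z$, a morphism $\gamma:\cE_Z\to\cE'_Z$ with $\gamma\varphi_Z=\varphi'_Z$ exists if and only if $Z\to T$ factors through $T_0$, and it is then unique. By uniqueness, the morphism obtained for $Z=T_0$ is an isomorphism at $t$. After shrinking $T$ it is an isomorphism. Then $\Equ(p,p')=T_0$.

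(b) The same argument applies to the image of $\varphi$ in the sequence
$$
\Hom(\cE,\cC')\to\Hom(\cE,\cE')\to\Hom(\cE,\cF_T)\to\Ext^1(\cE,\cC').
$$

(c) We may assume that $p,p'$ are given by families $\cE,\cE'$. Then $K=K(\cE,\cE')$ starts with $K^0=\cO_T$. Let $T_0$ be the zero space of $K^0\to K^1$. An isomorphism over $Z$ is a nowhere vanishing cocycle in $\cO_Z$, so $Z\to T$ factors through $T_0$. Conversely, over $T_0$ the cocycle $1$ is a morphism which is an isomorphism at $t$, and hence near $t$.
\end{proof}

\begin{pro}\label{chart}
Every $p_0\in P(s)$, $s\in S$, is in the image of a morphism $B\to P$, with $B\in\Ans$, which has the lifting property for small extensions.
\end{pro}

\begin{proof}
Let $\cE$ be the family given by Theorem \ref{C} for the complex underlying $p_0$. In case (c) take for $B$ the open set where $\cE$ is simple. In case (a) take the open subset of the space $V$ formed with the pullback of $\cF$ and with $\cE$ on which the tautological pair is simple. In case (b) interchange the two arguments of $V$. To lift along a small extension, first extend the map to the base of $\cE$ and the isomorphism of the underlying complexes by versality. Then extend the cocycle by $(*)$.
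\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

We need a form of the usual representability criterion (cf.\ \cite{KO}, \cite[7.5]{FS}), and include its short proof.

\begin{lem}\label{crit}
A sheaf $P$ on $\Ans$ which satisfies the conclusions of Propositions \ref{equ} and \ref{chart} is representable.
\end{lem}

\begin{proof}
Let $B\to P$ be as in \ref{chart} and $b_0\in B$. For every $T\to P$, the product $T\times_PB$ is a locally closed subspace of $T\times_SB$, and it is smooth over $T$. In particular the fibres of $B\to P$ are manifolds. Choose a map $g:(B,b_0)\to(\C^m,0)$ which restricts to a coordinate system at $b_0$ on the fibre through $b_0$. Then $({\rm pr}_1,g\circ{\rm pr}_2):B\times_PB\to B\times\C^m$ is a local isomorphism at $(b_0,b_0)$, and hence at $(b,b)$ for $b$ near $b_0$. So after shrinking $B$, the map $g$ gives local coordinates at every point of every fibre. Thus $T\times_PB\to T\times\C^m$ is a local isomorphism for all $T\to P$. With $B'=g^{-1}(0)$, so is $T\times_PB'\to T$.

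In particular the diagonal is open in $B'\times_PB'$. This space carries the topology induced from $B'\times_SB'$, so after shrinking $B'$ it equals the diagonal. Then every $T\times_PB'\to T$ is an open embedding. So the sheaf $P$ is covered by representable open subfunctors, and it is representable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \ref{open}, \ref{equ} and \ref{chart}, Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The heart of $D(\cA_T)$ is the category of $\cO_{X_T}$-modules. A $T$-flat coherent sheaf is $T$-perfect. Its derived pullbacks are the ordinary ones, since by flatness its free resolutions remain resolutions after base change.

Conversely, let $\cE$ be a family of complexes with $\cE(t)$ concentrated in degree $0$. The local criterion of flatness, applied to a free resolution, shows that $\cE$ is a $T$-flat sheaf at all points over $t$. The flat locus of a coherent sheaf is open \cite{Fr} and the support is proper, so the same holds over a neighbourhood of $t$. Thus being a family of sheaves is an open condition.

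Let $\cE$ be a family of sheaves. The derived pullback of the sheaf $\cF$ lies in degrees $\le0$, and its $\mathcal H^0$ is the ordinary pullback. So the two notions of coframing agree. On a fibre, $\cC$ lies in degrees $\le0$ and $\mathcal H^0(\cC)=\coker\varphi$. Hence $\Ext^n(\cC,\cE)=0$ for $n<0$, and $\Hom(\cC,\cE)$ is the space of endomorphisms $\gamma$ of $\cE$ with $\gamma\varphi=0$. For such $\gamma$ and small $\lambda\in\C$, the map $\id+\lambda\gamma$ is an automorphism of the pair, since $\Hom(\cE,\cE)$ is finite dimensional. Also every automorphism has the form $\id+\gamma$. So the two notions of simplicity agree.

In the framed case, with $\cF$ flat, $\cC$ lies in degrees $\ge0$ with $\mathcal H^0(\cC)=\ker\varphi$, and the dual argument applies. The functors of Theorem \ref{A} are therefore open subfunctors of those of Theorem \ref{B}.
\end{proof}

\begin{cor}\label{stack}
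For every $f$, the families of complexes $\cE$ with $\Ext^n(\cE(t),\cE(t))=0$ for all $n<0$ and all $t$ form an analytic Artin stack over $S$. That is, they form a stack in groupoids which has representable diagonal and admits a smooth surjection from a complex space.
\end{cor}

\begin{proof}
By Corollary \ref{finite} the condition is open, and such families have no negative self-extensions over any base. The descent argument of \ref{open} shows that they form a stack in groupoids. If $\cE(t)\cong\cE'(t)$, then $K(\cE,\cE')$ is zero in negative degrees. So near $t$ the space $V(\cE,\cE')$ represents the morphisms, and an open subspace represents the isomorphisms. Hence the diagonal is representable. The families of Theorem \ref{C}, restricted to the open sets where the condition holds, form a smooth atlas.
\end{proof}

Finally we show that the hypothesis on $\cF$ in the framed case of Theorem \ref{A} is needed.

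\begin{pro}\label{sharp}
Let $X=S$ be reduced, $f=\id$, and $\cF$ coherent. The functor of simple $\cF$-framed sheaves is representable if and only if $\cF$ is flat. The same holds for its associated sheaf.
\end{pro}

\begin{proof}
One direction is Theorem \ref{A}. For the other, suppose that $M$ represents the associated sheaf. A simple family over $T$ is a vector bundle $\cE$ with a map $\cE\to\cF_T$ which is injective on all fibres. Let $s\in S$, let $n=\dim\cF(s)$, and let $p\in M$ be the pair $(\cF(s),\id)$, all pullbacks now being the ordinary ones.

The deformations of $p$ over an Artinian germ $Z\to(S,s)$ are the surjections $\cO_Z^n\to\cF_Z$. These are minimal free covers, so there is exactly one up to isomorphism. Hence $M\to S$ is a local isomorphism at $p$. So near $s$ there is a simple family $\cO_S^n\to\cF$ with fibre $p$. It is injective on fibres, and surjective near $s$ by Nakayama's lemma. Thus $\cF$ has constant fibre dimension near $s$. As $S$ is reduced, $\cF$ is locally free.
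\end{proof}

\begin{thebibliography}{BK}

\bibitem[BG]{BG} Behrend, K.; Getzler, E.: {\em Geometric higher groupoids and categories.} In: Geometry, Analysis and Probability, Progr.\ Math.\ 310, Birkh\"auser, 2017.

\bibitem[BK]{BK} Bingener, J. (with S.\ Kosarew): {\em Lokale Modulr\"aume in der analytischen Geometrie I, II.} Vieweg, 1987.

\bibitem[BF]{BF} Buchweitz, R.-O.; Flenner, H.: {\em A semiregularity map for modules and applications to deformations.} Compositio Math.\ {\bf 137}, 135--210 (2003).

\bibitem[Bu]{Bu} Bungart, L.: {\em Holomorphic functions with values in locally convex spaces and applications to integral formulas.} Trans.\ AMS {\bf 111}, 317--344 (1964).

\bibitem[EP]{EP} Eschmeier, J.; Putinar, M.: {\em Spectral decompositions and analytic sheaves.} Oxford University Press, 1996.

\bibitem[Fl]{Fl} Flenner, H.: {\em Eine Bemerkung \"uber relative Ext-Garben.} Math.\ Ann.\ {\bf 258}, 175--182 (1981).

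\bibitem[FL]{FL} Flenner, H.; L\"ubke, M.: {\em Analytic moduli spaces of simple (co)framed sheaves.} arXiv:math/0102115.

\bibitem[FS]{FS} Flenner, H.; Sundararaman, D.: {\em Analytic geometry of complex superspaces.} Trans.\ AMS {\bf 330}, 1--40 (1992).

\bibitem[FK]{FK} Forster, O.; Knorr, K.: {\em Ein Beweis des Grauertschen Bildgarbensatzes nach Ideen von B.\ Malgrange.} Manuscripta Math.\ {\bf 5}, 19--44 (1971).

\bibitem[Fr]{Fr} Frisch, J.: {\em Points de platitude d'un morphisme d'espaces analytiques complexes.} Invent.\ Math.\ {\bf 4}, 118--138 (1967).

\bibitem[GM]{GM} Goldman, W.; Millson, J.: {\em The homotopy invariance of the Kuranishi space.} Illinois J.\ Math.\ {\bf 34}, 337--367 (1990).

\bibitem[HP]{HP} Holstein, J.; Porta, M.: {\em Analytification of mapping stacks.} arXiv:1812.09300.

\bibitem[In]{In} Inaba, M.: {\em Toward a definition of moduli of complexes of coherent sheaves on a projective scheme.} J.\ Math.\ Kyoto Univ.\ {\bf 42}, 317--329 (2002).

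\bibitem[KO]{KO} Kosarew, S.; Okonek, C.: {\em Global moduli spaces and simple holomorphic bundles.} Publ.\ RIMS {\bf 25}, 1--19 (1989).

\bibitem[Li]{Li} Lieblich, M.: {\em Moduli of complexes on a proper morphism.} J.\ Algebraic Geom.\ {\bf 15}, 175--206 (2006).

\bibitem[Lu]{Lu} Lurie, J.: {\em Spectral algebraic geometry.} Book manuscript, 2018.

\bibitem[Pa]{Pa} Palamodov, V.P.: {\em Deformations of complex spaces.} Russian Math.\ Surveys {\bf 31}:3, 129--197 (1976).

\bibitem[PY]{PY} Porta, M.; Yu, T.Y.: {\em Representability theorem in derived analytic geometry.} arXiv:1704.01683.

\bibitem[ST]{ST} Siu, Y.T.; Trautmann, G.: {\em Deformations of coherent analytic sheaves with compact supports.} Mem.\ AMS {\bf 29}, no.\ 238 (1981).

\bibitem[We]{We} Wei, Z.: {\em Deformations of cohesive modules on compact complex manifolds.} arXiv:2308.01266.

\end{thebibliography}
\end{document}
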